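\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\InnT}{\mathrm{InnT}}
\newcommand{\ellip}{\mathrm{ell}}
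\newcommand{\un}{\mathrm{un}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The elliptic unipotent correspondence]{A short proof of the elliptic Langlands correspondence for unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Ciubotaru and Romano proved that, for a split adjoint $p$-adic group and its pure inner twists, the unipotent local Langlands correspondence matches the Euler--Poincar\'e pairing with the elliptic pairings on the component groups of $L$-parameters. We give a short proof. It consists in computing, in two ways, the Hilbert series of the extension algebra that occurs in Lusztig's construction of the correspondence.
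\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field whose residue field has $q$ elements. Let $G$ be a split semisimple $F$-group of adjoint type, with complex dual group $G^\vee$. Lusztig \cite{Lu95a} classified the irreducible unipotent representations of all the pure inner twists $G'\in\InnT^p(G)$ together (see also \cite{So23}). They are the representations $\pi(s,u,\phi)$, where $su$ (Jordan decomposition) runs over the conjugacy classes of $G^\vee$, and $\phi$ over the irreducible characters of the component group $A_{su}$ of $\rZ_{G^\vee}(su)$.

Arthur's work on elliptic tempered characters \cite{Ar93} suggests that the Euler--Poincar\'e pairing of these representations can be read off from the finite groups $A_{su}$. Reeder \cite{Re01} proved this for the representations of $G$ with Iwahori-fixed vectors. Aubert, Ciubotaru and Romano \cite{ACR25} proved it for all unipotent representations, and their elliptic nonabelian Fourier transform is defined by means of this result.

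The proof in \cite{ACR25} has three stages. It passes from affine Hecke algebras to extended affine Weyl groups, by the deformation theory of Opdam and Solleveld \cite{OS09} and a surjectivity theorem of Ciubotaru and He \cite{CH17}. It descends to finite Weyl groups by Clifford theory. It then reaches the groups $A_{su}$ through Waldspurger's theorem on the elliptic pairing of generalized Springer representations \cite{Wa07}. We show that one can go directly from the construction of the correspondence to the groups $A_{su}$, with none of these three stages.

\subsection{Main results}
Let $R_\un$ be the complex vector space with basis the representations $\pi(s,u,\phi)$. It carries the Hermitian form
\[
\EP(\pi,\pi')=\sum_{n\ge0}(-1)^n\dim\Ext^n(\pi,\pi').
\]
Here $\Ext$ is taken among all smooth representations, and is zero for representations of different twists. The sum is finite because $p$-adic groups have finite cohomological dimension (Bernstein; see \cite{SS97}). Let $\cR^p_{\un,\ellip}(G)$ be the quotient of $R_\un$ by the radical of $\EP$.

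For a unipotent element $u\in G^\vee$, let $\Gamma_u$ be a Levi factor of its centralizer. The conjugacy classes of $G^\vee$ with unipotent part conjugate to $u$ correspond to the classes of semisimple elements $s\in\Gamma_u$, and $A_{su}$ is the component group of $\rZ_{\Gamma_u}(s)$. It acts on a Cartan subalgebra $\ft$ of this group (Section \ref{s:pairs}). The \emph{elliptic pairing} on the space $R(A_{su})$ of class functions is
\begin{equation}\label{e:ell}
(f,f')_\ellip=\frac1{|A_{su}|}\sum_{a\in A_{su}}{\det}_{\ft}(1-a)\,\overline{f(a)}\,f'(a),
\end{equation}
and $\overline R(A_{su})$ is the quotient by its radical.

Let $\cY(\Gamma_u)_\ellip$ be the set of \emph{elliptic pairs}, that is, pairs $(s,h)$ of commuting semisimple elements of $\Gamma_u$ whose common centralizer $\rZ_{\Gamma_u}(s,h)$ is finite. For such a pair put
\[
\Pi(u,s,h)=\sum_{\phi\in\widehat{A_{su}}}\phi(h)\,\pi(s,u,\phi).
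\]
As in \cite{ACR25}, the space $\CC[\cY(\Gamma_u)_\ellip]^{\Gamma_u}$ of invariant functions gets its inner product from the map to $\bigoplus_s\overline R(A_{su})$ that sends the characteristic function $\mathbf 1_{[(s,h)]}$ of an orbit to $\sum_\phi\phi(h)\phi$.

\begin{thm}[{\cite[Theorems 1.1 and 11.1]{ACR25}}]\label{t:main}
Let $G$ be split, semisimple and adjoint.
\begin{enumerate}
\item[(a)] We have $\overline R(A_{su})=0$ unless $s$ has finite order. The maps $\phi\mapsto\pi(s,u,\phi)$, for $s$ compact, induce an isometric isomorphism
\[
\bigoplus_{su}\overline R(A_{su})\longrightarrow\cR^p_{\un,\ellip}(G),
\]
where $su$ runs over the conjugacy classes of $G^\vee$.
\item[(b)] The map $\mathbf 1_{[(s,h)]}\mapsto\Pi(u,s,h)$ is an isometric isomorphism
\[
\bigoplus_u\CC[\cY(\Gamma_u)_\ellip]^{\Gamma_u}\longrightarrow\cR^p_{\un,\ellip}(G),
\]
where $u$ runs over the unipotent classes. The $\Pi(u,s,h)$ form an orthogonal basis, with $\EP(\Pi(u,s,h),\Pi(u,s,h))=|\rZ_{\Gamma_u}(s,h)|$.
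\end{enumerate}
\end{thm}

The proof goes as follows. Lusztig's construction identifies the representations with a fixed infinitesimal parameter with modules over a graded algebra $E$. This is the extension algebra of the simple equivariant perverse sheaves on a vector space with finitely many orbits. Let $C(v)$ be the matrix of Hilbert series of $E$. Projective resolutions show that $C^{-1}$, evaluated at $v=1$, is the matrix of $\EP$. Cutting the space into orbits shows that $C$ is block diagonal up to triangular factors, with a Molien series for each orbit. At $v=1$, the reciprocal of that series is the weight $\det_\ft(1-a)$ in \eqref{e:ell}. The isometry and the surjectivity both follow from this one calculation.

We take as known the construction of the correspondence and the two standard properties of cuspidal local systems listed in Section \ref{s:LLC}. These results are deep, but they make no assertion about Euler--Poincar\'e or elliptic pairings. We use no result of \cite{ACR25}.

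The ingredients have a history. The factorization of $C$ is of the kind found in the Lusztig--Shoji algorithm \cite[\S24]{Lu86}. Lusztig gave a version for graded Lie algebras \cite{Lu10}. Kato \cite{Ka17} gave one for extension algebras, under purity assumptions, together with the graded Euler form; this is the closest precedent for Section \ref{s:EP}. Elliptic pairings are obtained by specializing the orthogonality relations of Green functions in \cite{Re01,Wa07,CH15}, where one works with Weyl groups and the whole nilpotent cone. Solleveld suggests in the introduction to \cite{SoKL} that extension algebras could be used to study $\Ext$-groups of Hecke modules. Our contribution is to carry out the calculation at a fixed infinitesimal parameter, where it gives $\EP$ itself. A different, analytic formula for $\EP$, in terms of $R$-groups, is proved in \cite{OS13}; we do not use it.

\subsection{Structure of the paper}
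Section \ref{s:LLC} recalls the Langlands parametrization in the form we need. Section \ref{s:pairs} contains two elementary lemmas on complex reductive groups. The main calculation is in Section \ref{s:EP}, and Theorem \ref{t:main} is deduced in Section \ref{s:proof}. Section \ref{s:pgl} illustrates the calculation for $\PGL_2(F)$.

\subsection{Notation and conventions}
Sheaves have complex coefficients. We write $\Hom^*_H$ and $\End^*_H$ for graded morphisms in the $H$-equivariant derived category \cite{BL94}, and omit $H$ in the non-equivariant case. For a graded vector space $U$ we put $\hilb U=\sum_n(\dim U^n)v^n$. A semisimple element is \emph{compact} if it lies in a compact subgroup. Our normalization of the correspondence is that of \cite{SoKL}; see also \cite{AO26}. Replacing every $\phi$ by its dual, or twisting by weakly unramified characters, does not affect Theorem \ref{t:main}.

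\section{Recollection on the Langlands parametrization}\label{s:LLC}

\subsection{Parameters and orbits}
Given $su$, choose $\gamma\colon\SL_2(\CC)\to G^\vee$ with $\gamma\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=u$ and with centralizer $\Gamma_u$. Put
\[
t=s\,\gamma(\diag(q^{-1/2},q^{1/2})),\qquad y=\log u .
\]
This gives a bijection from the conjugacy classes of $G^\vee$ to the conjugacy classes of pairs $(t,y)$ with $t$ semisimple and $\Ad(t)y=q^{-1}y$ \cite[\S2.4]{KL87}. We call the class of $t$ the \emph{infinitesimal parameter}. Fix $t$ and set
\[
H=\rZ_{G^\vee}(t),\qquad V=\{y\in\Lie G^\vee\mid\Ad(t)y=q^{-1}y\}.
\]
The group $H$ has finitely many orbits on $V$ \cite[\S5.4]{KL87}. The stabilizer of the point $y$ attached to $su$ has Levi factor $\rZ_{\Gamma_u}(s)$. So the parameters $(s,u,\phi)$ with infinitesimal parameter $t$ form the finite set $\Xi$ of pairs $\xi=(\cO_\xi,\cL_\xi)$, where $\cO_\xi$ is an orbit and $\cL_\xi$ is an irreducible equivariant local system on it. We write $\pi(\xi)=\pi(s,u,\phi)$ and $d_\xi=\dim\cO_\xi$. We denote by $i_\xi\colon\cO_\xi\to V$ the inclusion, and by $\IC_\xi$ the simple perverse sheaf attached to $\xi$.

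\begin{lem}\label{l:open}
If $s$ is compact, then the orbit of $y$ is open in $V$.
\end{lem}

\begin{proof}
Grade $\Lie\rZ_{G^\vee}(s)$ by the weights of $\gamma$. The eigenvalues of $\Ad(s)$ have absolute value $1$, so $\Lie H$ and $V$ are the pieces of weights $0$ and $2$. By the representation theory of $\mathfrak{sl}_2$, we get $[\Lie H,y]=V$.
\end{proof}

\subsection{Unipotent representations}
Consider the graded algebra
\[
E=\End^*_H\Big(\bigoplus_{\xi\in\Xi}\IC_\xi\Big).
\]
It vanishes in negative degrees, and $E^0=\bigoplus_\xi\CC e_\xi$, where $e_\xi$ is the projection onto $\IC_\xi$. It is a finite module over the central image of $H^*_H(\pt)$. Let $L_\xi=Ee_\xi/E^{>0}e_\xi$, a one-dimensional module. Call a finite-dimensional $E$-module \emph{nilpotent} if a power of the ideal $H^{>0}_H(\pt)$ kills it.

Let $\fR_t$ be the direct sum, over $G'\in\InnT^p(G)$, of the categories of finite-length representations of $G'$ all of whose constituents are of the form $\pi(\xi)$ with $\xi\in\Xi$.

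\begin{thm}[Lusztig]\label{t:input}\leavevmode
\begin{enumerate}
\item[(a)] The category $\fR_t$ is equivalent to that of nilpotent $E$-modules, and $\pi(\xi)$ corresponds to $L_\xi$.
\item[(b)] For $\alpha,\xi\in\Xi$, the sheaves $\cH^n(i_\alpha^*\IC_\xi)$ and $\cH^n(i_\alpha^!\IC_\xi)$ vanish unless $n\equiv d_\xi\pmod 2$.
\end{enumerate}
\end{thm}

Part (a) is the way the correspondence is constructed; for Iwahori-spherical representations see also \cite{Ka06}. For (b) see \cite{Lu95c}. The references for (a) treat one Bernstein block at a time, and they carry an extra $\CC^\times$-action. We therefore state exactly what we quote, and then read off the theorem.

Let $t=t_c\exp(\sigma)$ be the polar decomposition, and put $r=-\frac12\log q$. The groups $\cG=\rZ_{G^\vee}(t_c)$ and $H=\rZ_\cG(\sigma)$ are connected, because $G^\vee$ is simply connected \cite{St68}. Let $\cG\times\CC^\times$ act on the nilpotent cone $\cN$ of $\Lie\cG$, with $\lambda\in\CC^\times$ acting by $\lambda^{-2}$. Let $\cT\subset\cG\times\CC^\times$ be the smallest torus with $(\sigma,r)\in\Lie\cT$. Then $\cN^\cT=V$.

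Let $j$ run over the $\cG$-classes of triples $(\mathcal M,\mathcal C,\cE)$, where $\mathcal M$ is a Levi factor of a parabolic subgroup $\mathcal P=\mathcal M\mathcal U$ of $\cG$ and $\cE$ is an irreducible cuspidal local system on the nilpotent $\mathcal M$-orbit $\mathcal C$. The variety $\dot\cN_j=\cG\times^{\mathcal P}(\mathcal C+\Lie\mathcal U)$ maps to $\cN$, and it carries a local system $\dot\cE_j$ induced by $\cE$. Let $\cK_j$ be the direct image with compact supports of $\dot\cE_j$ on $\cN$. Let $K_j$ be that of $\dot\cE_j|_{\dot\cN_j^\cT}$ on $V$. Write $j^*$ for the triple with dual local system, and $\mathbf r$ for the generator of $H^*_{\CC^\times}(\pt)$. We quote the following.
\begin{enumerate}
\item[(L1)] Each $K_j$ is a direct sum of shifts of sheaves $\IC_\xi$, and each $\IC_\xi$ occurs for exactly one $j$. Up to shifts of summands, the Verdier duals of $\cK_j$ and $K_j$ are $\cK_{j^*}$ and $K_{j^*}$. See \cite[\S8]{Lu95b} and \cite{SoKL}.
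\item[(L2)] The infinitesimal parameter of an irreducible unipotent representation depends only on its cuspidal support. The category $\fR_t$ is equivalent to the direct sum, over $j$, of the categories of finite-dimensional modules over
\[
\End^*_{H\times\CC^\times}(K_j)/(\mathbf r-r)
\]
on which $H^*_{H\times\CC^\times}(\pt)$ has generalized character $(\sigma,r)$. The representation $\pi(\xi)$ corresponds to the multiplicity space of $\IC_\xi$ in $K_j$. This is the composite of the steps that define $\pi(\xi)$: the passage to an affine Hecke algebra \cite{Lu95a}, then to a graded one \cite{Lu89}, and the localization of the latter \cite[\S8]{Lu95b}. See \cite[Theorems A, D and E]{SoKL}.
\item[(L3)] The stalks of $\cK_j$ vanish in odd degrees \cite[Proposition 8.6]{Lu88}. If $j\ne j'$, then $\Hom^*_{\cG\times\CC^\times}(\cK_j,\cK_{j'})=0$; see \cite{RR16} and \cite[Theorem C]{SoN}.
\end{enumerate}

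\begin{proof}[Proof of Theorem \ref{t:input}]
We first transfer (L3) from $\cN$ to $V$. For a $\cT$-variety $S$ with an equivariant local system $\cL$, the localization theorem gives
\begin{equation}\label{e:loc}
\dim H^{\mathrm{odd}}_c(S^\cT,\cL)\le\dim H^{\mathrm{odd}}_c(S,\cL),
\end{equation}
and likewise in even degrees. Take for $S$ the fibre of $\dot\cN_j$ over a point of $V$. We find that $K_j$ has no stalks in odd degrees. With (L1) this gives (b) for $i^*_\alpha$, and Verdier duality gives it for $i_\alpha^!$.

Next take $S=\dot\cN_j\times_\cN\dot\cN_{j'^*}$ and $\cL=\dot\cE_j\boxtimes\dot\cE_{j'^*}$, with $j\neq j'$. By (L1) and Verdier duality, the spaces $H_c^*(S,\cL)$ and $H_c^*(S^\cT,\cL)$ are dual to $\Hom^*(\cK_j,\cK_{j'})$ and $\Hom^*(K_j,K_{j'})$, if we ignore the gradings. For a connected group, equivariant $\Hom^*$ vanishes exactly when non-equivariant $\Hom^*$ does, by the Leray spectral sequence. So (L3) and \eqref{e:loc} give $\Hom_H^*(K_j,K_{j'})=0$. Hence $E$ is Morita equivalent to $\prod_j\End_H^*(K_j)$.

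It remains to remove $\CC^\times$ from (L2). The torus $\cT$ is central in $H\times\CC^\times$, acts trivially on $V$, and maps onto $\CC^\times$. Put $\cT_1=(\cT\cap H)^\circ$, and choose a connected subgroup $H_1\subset H$ such that $H_1\times\cT_1\to H$ is an isogeny. Then $H_1\times\cT\to H\times\CC^\times$ is also an isogeny. Isogenies do not change the algebras in question, so
\[
\End^*_{H\times\CC^\times}(K_j)=\End^*_{H_1}(K_j)\otimes\CC[\Lie\cT],\qquad
\End^*_{H}(K_j)=\End^*_{H_1}(K_j)\otimes\CC[\Lie\cT_1].
\]
The equation $\mathbf r=r$ cuts out $(\sigma,r)+\Lie\cT_1$ in $\Lie\cT$. Translation by $(\sigma,r)$ therefore identifies the algebra in (L2) with $\End_H^*(K_j)$, and the character $(\sigma,r)$ with the augmentation. It preserves the multiplicity spaces. This proves (a).
\end{proof}

\subsection{Extensions}
Although $\EP$ is defined using all smooth representations, the category $\fR_t$ suffices to compute it.

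\begin{lem}\label{l:ext}
For $\xi,\eta\in\Xi$ and all $n$, we have $\Ext^n(\pi(\xi),\pi(\eta))\cong\Ext_E^n(L_\xi,L_\eta)$. All $\Ext$-groups between irreducible unipotent representations with different infinitesimal parameters vanish.
\end{lem}

\begin{proof}
Let $B$ be an algebra that is finite over a finitely generated central subalgebra, and let $\mathfrak m$ be a maximal ideal of the latter. Let $\mathcal A$ be the category of finite-dimensional $B$-modules killed by a power of $\mathfrak m$. Its ind-completion is the category of unions of such modules. By the Artin--Rees lemma, an essential extension of such a union is again one. So the minimal injective resolution of an object of $\mathcal A$ lies in the ind-completion. It follows that the groups $\Ext_B^n$ between objects of $\mathcal A$ depend only on the category $\mathcal A$.

This applies to $E$. It also applies to the Hecke algebra of each unipotent block, where the maximal ideals of the centre are the cuspidal supports \cite{Be84,Lu95a}. There are no extensions between different blocks or different central characters. Both assertions now follow from Theorem \ref{t:input}(a) and the first sentence of (L2).
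\end{proof}

\section{Elliptic pairs}\label{s:pairs}

Let $\cZ$ be a complex reductive group, possibly disconnected, with component group $A$. Fix a Borel subgroup of $\cZ^\circ$ and a maximal torus $T$ in it, with Lie algebra $\ft$ and Weyl group $W$. Then $A$ is the quotient by $T$ of the common normalizer of these two subgroups in $\cZ$. So $A$ acts on the cocharacter lattice of $T$, and hence on $\ft$. We call $a\in A$ \emph{elliptic} if $\ft^a=0$. We will use two observations.
\begin{enumerate}
\item[(i)] The group $A$ fixes the sum of the positive coroots. So if $A$ has an elliptic element, then $\cZ^\circ=T$.
\item[(ii)] The finite group $W\rtimes A$ preserves a real form of $\ft$. So $\det_\ft(1-cg)>0$ for $g\in W\rtimes A$ and $0<c<1$. In particular $\det_\ft(1-a)\ge0$, with strict inequality exactly when $a$ is elliptic.
\end{enumerate}

\subsection{Molien series}
The ring $H^*_{\cZ^\circ}(\pt)=\CC[\ft]^W$ is concentrated in even degrees. By Molien's formula, the graded trace of $a\in A$ on it is
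\[
m(a,v)=\frac1{|W|}\sum_{w\in W}\frac1{\det_\ft(1-v^2wa)} .
\]

\begin{lem}\label{l:molien}
As $v\to1^-$, we have $m(a,v)^{-1}\to\det_\ft(1-a)$.
\end{lem}

\begin{proof}
If $a$ is elliptic, then $W=1$ by (i), and the claim is clear. Otherwise the term $w=1$ tends to $+\infty$, and the other terms are positive by (ii). So the limit is $0=\det_\ft(1-a)$.
\end{proof}

\subsection{Elliptic elements}
The next lemma is a form of the description of elliptic pairs in \cite[\S8]{ACR25}.

\begin{lem}\label{l:pairs}
The projection $h\mapsto\bar h$ induces a bijection from the conjugacy classes of semisimple $h\in\cZ$ with finite centralizer to the elliptic conjugacy classes of $A$. For such $h$,
\[
|\rZ_\cZ(h)|=|\rZ_A(\bar h)|\,{\det}_\ft(1-\bar h).
\]
\end{lem}

\begin{proof}
A semisimple element $h$ normalizes a Borel subgroup of $\cZ^\circ$ and a maximal torus in it \cite[Theorem 7.5]{St68}. After conjugating, we may take these to be the chosen ones. If $\rZ_\cZ(h)$ is finite, then $\ft^{\bar h}=0$.

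Conversely, let $a$ be elliptic and let $h$ lift $a$. By (i) we have $\cZ^\circ=T$, so $h$ is semisimple. The endomorphism $\tau\mapsto\tau h\tau^{-1}h^{-1}$ of $T$ acts by $1-a$ on cocharacters, so it is an isogeny of degree $\det_\ft(1-a)$. Thus all lifts of $a$ are conjugate under $T$, and therefore $\rZ_\cZ(h)\to\rZ_A(a)$ is onto. The kernel of this map is the kernel of the isogeny.
\end{proof}

\section{Euler--Poincar\'e pairings for extension algebras}\label{s:EP}

Fix $t$ as in Section \ref{s:LLC}. All matrices in this section are indexed by $\Xi\times\Xi$ and have entries in $\CC(\!(v)\!)$. We compute in two ways the matrix
\[
C_{\eta\xi}=\hilb e_\eta Ee_\xi=\hilb\Hom_H^*(\IC_\xi,\IC_\eta).
\]

\subsection{Projective resolutions}

\begin{prop}\label{p:res}
The matrix $C$ is invertible. Its inverse $X$ has polynomial entries, and $X_{\zeta\xi}(1)=\EP(\pi(\xi),\pi(\zeta))$.
\end{prop}

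\begin{proof}
Take a minimal graded projective resolution of $L_\xi$. Its $n$th term is $\bigoplus_\zeta Ee_\zeta\otimes U^{(n)}_{\zeta\xi}$, where the $U^{(n)}_{\zeta\xi}$ are finite-dimensional graded vector spaces, because $E$ is Noetherian. By minimality and Lemma \ref{l:ext},
\[
\dim U^{(n)}_{\zeta\xi}=\dim\Ext_E^n(L_\xi,L_\zeta)=\dim\Ext^n(\pi(\xi),\pi(\zeta)).
\]
In particular the resolution is finite. The polynomial $X_{\zeta\xi}=\sum_n(-1)^n\hilb U^{(n)}_{\zeta\xi}$ has the stated value at $1$. Multiplying the resolution by $e_\eta$ and taking Hilbert series gives $\sum_\zeta C_{\eta\zeta}X_{\zeta\xi}=\delta_{\eta\xi}$.
\end{proof}

\subsection{Orbits}
Record the stalks and costalks of $\IC_\xi$ in the Laurent polynomials
\[
P_{\alpha\xi}=\sum_n[\cH^n(i_\alpha^*\IC_\xi):\cL_\alpha]\,v^{-n},\qquad
Q_{\alpha\xi}=\sum_n[\cH^n(i_\alpha^!\IC_\xi):\cL_\alpha]\,v^{n}.
\]
These matrices are triangular: $P_{\xi\xi}=v^{d_\xi}$, $Q_{\xi\xi}=v^{-d_\xi}$, and
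\begin{equation}\label{e:tri}
P_{\alpha\xi}=Q_{\alpha\xi}=0\quad\text{unless }\alpha=\xi\text{ or }\cO_\alpha\subset\overline{\cO_\xi}\setminus\cO_\xi .
\end{equation}
Put $\Lambda_{\beta\alpha}=\hilb\Hom_H^*(i_{\alpha!}\cL_\alpha,i_{\beta*}\cL_\beta)$. By adjunction and base change, this is zero if $\cO_\alpha\ne\cO_\beta$. Suppose that the two orbits are equal and correspond to $su$. Apply Section \ref{s:pairs} to $\cZ=\rZ_{\Gamma_u}(s)$, so that $A=A_{su}$, and regard $\alpha$ and $\beta$ as irreducible characters of $A$. The unipotent radical of the stabilizer does not contribute to equivariant cohomology, so
\begin{equation}\label{e:Lambda}
\Lambda_{\beta\alpha}=\hilb\Hom_A\big(\alpha,\beta\otimes H^*_{\cZ^\circ}(\pt)\big)
=\frac1{|A|}\sum_{a\in A}m(a,v)\,\overline{\alpha(a)}\,\beta(a).
\end{equation}
This is a series in $v^2$.

\begin{prop}\label{p:strat}
We have $C=Q^{\mathsf T}\Lambda P$.
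\end{prop}

\begin{proof}
Filter $V$ by closed unions of orbits, and truncate on each orbit. This builds $\IC_\xi$, by finitely many distinguished triangles, from objects $i_{\alpha!}\cL_\alpha[-k]$, one for each copy of $\cL_\alpha$ in $\cH^k(i_\alpha^*\IC_\xi)$. Dually, it builds $\IC_\eta$ from objects $i_{\beta*}\cL_\beta[-n]$, one for each copy of $\cL_\beta$ in $\cH^n(i_\beta^!\IC_\eta)$.

The space of graded morphisms from a piece of the first kind to a piece of the second kind has Hilbert series $v^{n-k}\Lambda_{\beta\alpha}$. By Theorem \ref{t:input}(b), all these spaces lie in degrees congruent to $d_\xi+d_\eta$ modulo $2$. So the connecting maps in the long exact sequences vanish, and the Hilbert series add. That is, $C_{\eta\xi}=\sum_{\alpha,\beta}Q_{\beta\eta}\Lambda_{\beta\alpha}P_{\alpha\xi}$.
\end{proof}

\subsection{Comparison}
Define elements of $R_\un$ by
\[
M_\beta=\sum_\xi Q_{\beta\xi}(1)\,\pi(\xi),\qquad N_\alpha=\sum_\xi P_{\alpha\xi}(1)\,\pi(\xi).
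\]
By triangularity, each of these two families is a basis of the span of the $\pi(\xi)$, $\xi\in\Xi$.

\begin{thm}\label{t:MN}
We have $\EP(M_\beta,N_\alpha)=(\beta,\alpha)_\ellip$ if $\cO_\alpha=\cO_\beta$, and $\EP(M_\beta,N_\alpha)=0$ otherwise.
\end{thm}

\begin{proof}
Propositions \ref{p:res} and \ref{p:strat} give
\[
PXQ^{\mathsf T}=\Lambda^{-1}.
\]
The left side is a matrix of Laurent polynomials, and its $(\alpha,\beta)$ entry at $v=1$ is $\EP(M_\beta,N_\alpha)$. The right side is block diagonal, with one block for each orbit. By \eqref{e:Lambda} and the orthogonality of characters, the entries of a block are the rational functions
\[
(\Lambda^{-1})_{\alpha\beta}=\frac1{|A|}\sum_{a\in A}m(a,v)^{-1}\,\overline{\beta(a)}\,\alpha(a).
\]
Let $v\to1^-$ and apply Lemma \ref{l:molien}.
\end{proof}

\section{Elliptic unipotent representations}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
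(a) Suppose that $\overline R(A_{su})\ne0$. Then $A_{su}$ has an elliptic element. By Lemma \ref{l:pairs}, some element of $\cZ=\rZ_{\Gamma_u}(s)$ has finite centralizer in $\cZ$. This centralizer contains $s$, so $s$ has finite order.

Now let $t$ run over all infinitesimal parameters. The $M_\xi$ form a basis of $R_\un$, and so do the $N_\xi$. Elements belonging to different $t$ are orthogonal, by Lemma \ref{l:ext}. Let $\xi=(s,u,\phi)$.

If $s$ is not compact, then the elliptic pairing on $R(A_{su})$ is zero, as we have just seen. By Theorem \ref{t:MN}, $M_\xi$ is orthogonal to every $N_\alpha$, so it lies in the radical of $\EP$.

If $s$ is compact, then $\cO_\xi$ is open by Lemma \ref{l:open}. So \eqref{e:tri} gives $M_\xi=N_\xi=\pi(\xi)$.

It follows that the map
\[
\bigoplus_{su,\ s\text{ compact}}R(A_{su})\longrightarrow\cR^p_{\un,\ellip}(G),\qquad\phi\mapsto\pi(s,u,\phi),
\]
is onto, and by Theorem \ref{t:MN} it preserves the forms. The form on the target is nondegenerate, so the kernel is the radical of the form on the source. This proves (a).

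(b) For $a\in A=A_{su}$, the class function $\theta_a=\sum_\phi\phi(a)\phi$ equals $|\rZ_A(a)|$ on the class of $a^{-1}$ and vanishes elsewhere. By \eqref{e:ell}, the $\theta_a$ for the elliptic classes therefore form an orthogonal basis of $\overline R(A)$, and
\[
(\theta_a,\theta_a)_\ellip=|\rZ_A(a)|\,{\det}_\ft(1-a).
\]
Apply Lemma \ref{l:pairs} to $\rZ_{\Gamma_u}(s)$, for each semisimple class of $\Gamma_u$. It shows that the $\Gamma_u$-orbits of elliptic pairs $(s,h)$ index the resulting basis $\{\theta_{\bar h}\}$ of $\bigoplus_s\overline R(A_{su})$. It also gives $(\theta_{\bar h},\theta_{\bar h})_\ellip=|\rZ_{\Gamma_u}(s,h)|$. Finally, the isomorphism in (a) sends $\theta_{\bar h}$ to $\Pi(u,s,h)$.
\end{proof}

\begin{rem}
By the Kazhdan--Lusztig multiplicity formula \cite[Theorems D and E]{SoKL}, the $M_\xi$ are the classes of the standard representations. The proof does not need this interpretation, nor any criterion for temperedness.
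\end{rem}

\begin{rem}
Adjointness enters only through the facts quoted in Section \ref{s:LLC} and the proof of Theorem \ref{t:input}. Granting the conclusions of that section for a split semisimple group of another isogeny type, Sections \ref{s:pairs}--\ref{s:proof} apply unchanged and give \cite[Conjecture 9.1]{ACR25} for it. We do not verify those conclusions here.
\end{rem}

\section{\texorpdfstring{$\PGL_2(F)$}{PGL2(F)}}\label{s:pgl}

Take $G^\vee=\SL_2(\CC)$ and $t=\diag(q^{-1/2},q^{1/2})$. Then $H=\CC^\times$ acts on the line $V$ with weight $2$. The set $\Xi$ has three elements: the origin, and the two local systems on the open orbit. They correspond to the trivial representation $\mathbf 1$ of $G$, the Steinberg representation $\mathrm{St}$, and a character of the compact inner twist. In this order,
\[
C=\frac1{1-v^2}\begin{pmatrix}1&v&0\\v&1&0\\0&0&1-v^2\end{pmatrix},\qquad
X=\begin{pmatrix}1&-v&0\\-v&1&0\\0&0&1\end{pmatrix},\qquad
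\Lambda^{-1}=\begin{pmatrix}1-v^2&0&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
At $v=1$ we recover $\EP(\mathbf 1,\mathrm{St})=-1$. The element $M_\xi$ attached to the origin is $\mathbf 1+\mathrm{St}$, and it lies in the radical. The two representations attached to the open orbit are orthonormal, as are the two characters of $A_u=\{\pm1\}$.

\end{document}
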